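\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,bm}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\cvfs}{\overset*{\rightharpoonup}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\per}{{\operatorname{per}}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
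\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\bm{\bar a}}
\newcommand{\mb}{\bm{\bar m}}
\newcommand{\bb}{\bm{\bar b}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A spectral proof of homogenization for 2D Euler]
{Homogenization of 2D perfect fluids:\\a short spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homogenization theorem of Duerinckx and Gloria for the 2D Euler equations in a periodic porous medium, and of its analogue for lakes. The original argument uses the invertibility of harmonic coordinates and the unique ergodicity of flows on the torus. We replace both by one application of the spectral theorem to a compact skew-adjoint operator. Our non-degeneracy hypothesis is the one on which the original proof rests: the limit velocity has a rational direction only on a null set. The original statement excludes only open sets of such points, and we show by an explicit example that it is false in that form.
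\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider a 2D perfect incompressible fluid moving through a fine periodic structure. Its velocity is recovered from its vorticity by an elliptic problem, whose homogenization is classical. The hard part is to find the limit of the vorticity flux, which is a product of two oscillating quantities. For this one must show that a periodic density left invariant by the flow in the unit cell is constant in the fluid.

Duerinckx and Gloria~\cite{DG} do so by studying the trajectories of the cell flow. They first show that it has no interior fixed point. This relies on the Alessandrini--Nesi extensions of the Rad\'o--Kneser--Choquet theorem~\cite{AN01,AN18}, carried over to stiff inclusions by $\Gamma$-convergence and large-scale regularity, in a way that also covers random media. They then invoke a criterion for unique ergodicity on the torus. Our observation is that neither step is needed. Invariant densities can be integrated with respect to the stream function of the cell flow, and this operation is compact and skew-adjoint. Its eigenfunctions can only be exponentials of the stream function, which are not periodic if the mean flow has an irrational direction. The argument takes about half a page, cf.~Lemma~\ref{lem:key}.

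The results for porous media and for lakes are stated in Sections~\ref{sec:intro-por} and~\ref{sec:intro-lake}. In Section~\ref{sec:intro-hyp} we explain two corrections that have to be made to the statement in~\cite{DG}. The conditional result of~\cite{DG} on random media is not discussed here.

\subsection{Homogenization of porous media}\label{sec:intro-por}
Let $\{I_n\}_n$ be a $\Z^2$-periodic family of subsets of $\R^2$, and set $\Ic:=\bigcup_nI_n$, $D:=\R^2\setminus\overline\Ic$, and $Q:=[-\frac12,\frac12)^2$. We make the following assumptions, for some $\rho>0$.
\begin{enumerate}[---]
\item \emph{Regularity:} Each $I_n$ is a connected open set of diameter at most $\frac1\rho$, with an interior and an exterior ball of radius $\rho$ at every boundary point.
\item \emph{Separation:} Distinct inclusions are at distance at least $\rho$.
\item \emph{No sealed cavity:} The fluid domain $D$ is connected.
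\end{enumerate}
Write $v^\bot:=Jv:=(-v_2,v_1)$, let $\nu$ be the outer normal to the inclusions, and let $\tau:=\nu^\bot$. The fluid obeys
\begin{equation}\label{eq:euler}
\left\{\begin{array}{ll}
\partial_tu_\e+u_\e\cdot\nabla u_\e+\nabla p_\e=f_\e,\quad\Div(u_\e)=0,&\text{in $\e D$},\\[1mm]
u_\e\cdot\nu=0,&\text{on $\e\partial D$},\\[1mm]
\int_{\e\partial I_n}u_\e\cdot\tau=0,&\text{for all $n$},\\[1mm]
u_\e|_{t=0}=u_\e^\circ.
\end{array}\right.
\end{equation}
The data $u_\e^\circ$ and $f_\e$ are in $\Ld^2$ with curl in $\Ld^1\cap\Ld^\infty$, locally uniformly in time, with $\Div(u_\e^\circ)=0$ and with $f_\e\cdot\tau=0$ on $\e\partial D$. As in~\cite{DG}, $u_\e$ is the global weak solution with finite energy and bounded integrable vorticity, cf.~\cite{Yudovich,Kikuchi}.

The weakly nonlinear version of this problem goes back to~\cite{MP,LM05}. The regimes in which the obstacles are invisible or impenetrable are studied in~\cite{BLM,LM16}, and a first effective correction is found in~\cite{HLW} for dilute obstacles located away from the vorticity. To our knowledge, \cite{DG} is the only work that treats~\eqref{eq:euler} at a fixed volume fraction.

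The effective coefficients are defined through the correctors $\varphi_1,\varphi_2\in H^1_\per$. These are the mean-zero periodic functions for which the harmonic coordinates $\Phi_i(y):=y_i+\varphi_i(y)$ satisfy
\begin{equation}\label{eq:cor}
\triangle\Phi_i=0\quad\text{in $D$},\qquad\nabla\Phi_i=0\quad\text{in $\Ic$},\qquad\int_{\partial I_n}\partial_\nu\Phi_i=0\quad\text{for all $n$},
\end{equation}
normal derivatives being taken from the fluid side. We set
\[\lambda:=|\Ic\cap Q|,\qquad\ab_{ij}:=\int_Q\nabla\Phi_i\cdot\nabla\Phi_j,\qquad\mb:=J^T\ab J.\]
A vector is called \emph{irrational} if it is not a real multiple of an element of $\Z^2$. The \emph{resonant set} of a velocity field $u$ is
\[N(u):=\big\{(t,x)\in\R_+\times\R^2:\text{$u(t,x)$ is neither zero nor irrational}\big\}.\]
The symbol $\cvfs$ stands for convergence in distributions together with boundedness in the indicated space.

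\begin{theor}[Porous media; cf.~{\cite[Theorem~1.1]{DG}}]\label{th:main}
In the above setting, suppose that along a sequence $\e\downarrow0$ the data and the solutions satisfy
\begin{equation}\label{eq:conv}
\begin{array}{rcll}
\curl(u_\e^\circ)\mathds1_{\e D}&\cvfs&w^\circ,&\text{in $\Ld^1\cap\Ld^\infty(\R^2)$},\\[1mm]
(f_\e,u_\e)\mathds1_{\e D}&\cvfs&(f,u),&\text{in $\Ld^\infty_\loc(\R_+;\Ld^2(\R^2))$},\\[1mm]
(\curl(f_\e),\curl(u_\e))\mathds1_{\e D}&\cvfs&(g,w),&\text{in $\Ld^\infty_\loc(\R_+;\Ld^1\cap\Ld^\infty(\R^2))$},
\end{array}
\end{equation}
and that the limit is non-degenerate in the sense that
\begin{equation}\label{eq:nondeg}
|N(u)|=0.
\end{equation}
Then $(w,u)$ is the only global weak solution, in the above spaces, of
\begin{equation}\label{eq:hom}
\left\{\begin{array}{l}
\partial_tw+\tfrac1{1-\lambda}\Div(wu)=g,\\[1mm]
\Div(u)=0,\quad\curl(\mb u)=w,\\[1mm]
w|_{t=0}=w^\circ.
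\end{array}\right.
\end{equation}
\end{theor}

\begin{rems}\label{rems:main}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Degenerate limits:}\\
The proof gives information on every limit point. Without~\eqref{eq:nondeg}, the system~\eqref{eq:hom} still holds if $\frac1{1-\lambda}wu$ is replaced by some flux that agrees with it almost everywhere outside $N(u)$.
\smallskip
\item \emph{Borrowed ideas:}\\
The division of the proof into an elliptic part and a transport part is that of~\cite{DG}. The reduction to invariant densities comes from E~\cite{E}; see also~\cite{HX}. The elliptic result is classical~\cite{JKO}. We prove it by Tartar's method of oscillating test functions, which we build by composition with harmonic coordinates in the spirit of Kozlov~\cite{Kozlov}. The new ingredient is the proof of Lemma~\ref{lem:key}. It may be viewed as a version of the Fourier proof of ergodicity for linear flows that does not require straightening the flow first, in contrast with e.g.~\cite{Tassa,Briane}.
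\end{enumerate}
\end{rems}

\subsection{Homogenization of lakes}\label{sec:intro-lake}
Let now $b$ be a positive, periodic, H\"older-continuous depth function. For data with the same integrability as above, let $u_\e$ be the global weak solution, cf.~\cite{LOT}, of
\begin{equation}\label{eq:lake}
\partial_tu_\e+u_\e\cdot\nabla u_\e+\nabla p_\e=f_\e,\qquad\Div(b(\tfrac\cdot\e)u_\e)=0,\qquad u_\e|_{t=0}=u_\e^\circ,
\end{equation}
in the whole plane. Here the harmonic coordinates $\Phi_i(y)=y_i+\varphi_i(y)$, with $\varphi_i\in H^1_\per$, are defined by $\Div(b^{-1}\nabla\Phi_i)=0$, and we set
\[b_0:=\int_Qb,\qquad\ab_{ij}:=\int_Qb^{-1}\nabla\Phi_i\cdot\nabla\Phi_j,\qquad\bb:=J^T\ab^{-1}J.\]

\begin{theor}[Lakes; cf.~{\cite[Theorem~1.3]{DG}}]\label{th:lake}
Suppose that the data and solutions of~\eqref{eq:lake} satisfy~\eqref{eq:conv} with $D=\R^2$. Then $b(\frac\cdot\e)u_\e\cvfs\bb u$ in $\Ld^\infty_\loc(\R_+;\Ld^2(\R^2))$. If moreover $|N(\bb u)|=0$, then $(w,u)$ is the only global weak solution of
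\begin{equation}\label{eq:hom-lake}
\left\{\begin{array}{l}
\partial_tw+\tfrac1{b_0}\Div(w\bb u)=g,\\[1mm]
\Div(\bb u)=0,\quad\curl(u)=w,\\[1mm]
w|_{t=0}=w^\circ.
\end{array}\right.
\end{equation}
\end{theor}

\subsection{Hypotheses and counterexamples}\label{sec:intro-hyp}
Theorem~\ref{th:main} departs from the wording of~\cite[Theorem~1.1]{DG} in two places. First, the connectedness of $D$ is not listed there, although the ergodicity claimed in the proof requires it. Second, instead of~\eqref{eq:nondeg}, it is assumed there that
\begin{equation}\label{eq:open}
\begin{gathered}
\text{on no nonempty open subset of $\R_+\times\R^2$ is $(w,u)$ of the form}\\
\text{$\big(w_0(t,e\cdot x),\,e^\bot u_0(t,e\cdot x)\big)$ with a unit vector $e$ of rational direction.}
\end{gathered}
\end{equation}
The proof in~\cite{DG} uses~\eqref{eq:open} only to deduce~\eqref{eq:nondeg}, by appealing to the continuity of $u$. That deduction is not valid, since a closed set of positive measure can have empty interior. We do not prove the statement in its literal form, and the next result shows that this cannot be done.

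\begin{prop}\label{prop:counter}
In each of the following two cases, there are steady solutions of~\eqref{eq:euler}, smooth in $\e\overline D$, that satisfy~\eqref{eq:conv} and whose limit does not solve~\eqref{eq:hom}:
\begin{enumerate}[(i)]
\item the inclusions are disks, and the limit satisfies~\eqref{eq:open};
\item the inclusions are annuli (so that $D$ is disconnected), and the limit satisfies both~\eqref{eq:nondeg} and~\eqref{eq:open}.
\end{enumerate}
\end{prop}

Thus Theorem~\ref{th:main} is the theorem of~\cite{DG}, with the same class of data and the same conclusion, under the hypotheses that its original proof uses. It is proved in full in Section~\ref{sec:por}. Lakes are treated in Section~\ref{sec:lake}. Proposition~\ref{prop:counter} is proved in Section~\ref{sec:counter} and is not used elsewhere.

\section{Homogenization of porous media}\label{sec:por}
In this section we prove Theorem~\ref{th:main}. Repeated indices are summed. We extend $u_\e$, $w_\e:=\curl(u_\e)$, $w_\e^\circ:=\curl(u_\e^\circ)$, and $g_\e:=\curl(f_\e)$ from $\e D$ to $\R^2$ by zero. A function on $\R^2$ is called \emph{$\e$-admissible} if its gradient vanishes in $\e\Ic$, and \emph{admissible} if this holds with $\e=1$. Products and smooth functions of $\e$-admissible functions are $\e$-admissible.

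We only use~\eqref{eq:euler} through its usual vorticity formulation. As $u_\e$ is tangent to the boundary, its extension is divergence-free, so $u_\e=\nabla^\bot s_\e$ with $s_\e$ $\e$-admissible. For the same reason the vorticity equation has no boundary term,
\begin{equation}\label{eq:vort}
\partial_tw_\e+\Div(w_\e u_\e)=g_\e\quad\text{in $\R_+\times\R^2$},\qquad w_\e|_{t=0}=w_\e^\circ.
\end{equation}
As the circulations vanish, Green's formula gives at almost every time
\begin{equation}\label{eq:stream}
\int_{\R^2}\nabla\zeta\cdot\nabla s_\e=-\int_{\R^2}\zeta w_\e,\qquad\text{for all $\e$-admissible $\zeta\in H^1$ with compact support.}
\end{equation}

The ball conditions make $\partial D$ of class $C^{1,1}$. Since $\Phi_i$ is harmonic in $D$ and locally constant on $\partial D$, it is $C^1$ up to the boundary~\cite[Corollary~8.36]{GT}. Hence $\Phi=(\Phi_1,\Phi_2)$ is Lipschitz on $\R^2$, and Green's formula turns~\eqref{eq:cor} into
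\begin{equation}\label{eq:cell}
\int_Q\nabla\zeta\cdot\nabla\Phi_i=0,\qquad\text{for all admissible $\zeta\in W^{1,1}_\per$.}
\end{equation}
For $\xi\in\R^2$ we write $\Phi_\xi:=\xi\cdot\Phi$. As $\int_Q\nabla\Phi_\xi=\xi$, the matrix $\ab$ is positive definite.

Finally, we recall two-scale compactness~\cite{Nguetseng}, \cite[Theorem~1.2 and Proposition~1.14]{Allaire}. If $v_\e$ is bounded in $\Ld^2_\loc(\R^2)$, there is $G\in\Ld^2_\loc(\R^2;\Ld^2_\per)$ such that, along a subsequence,
\[\int_{\R^2}v_\e\,\zeta\,\Theta(\tfrac\cdot\e)\,\to\,\int_{\R^2}\int_QG(x,y)\zeta(x)\Theta(y)\,dy\,dx\]
for all smooth periodic $\Theta$ and all $\zeta\in C^\infty_c$. By density this extends first to $\Theta\in\Ld^\infty_\per$ and then to compactly supported $\zeta\in\Ld^2$. The same holds with time as a parameter~\cite{E}. If $v_\e=\nabla s_\e$ with $s_\e\cvf s$ in $H^1_\loc$, then $G=\nabla s+\nabla_yS$ with $S(x,\cdot)\in H^1_\per$.

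\subsection{The div-curl problem}
Here time is frozen.

\begin{prop}\label{prop:ell}
Let $s_\e$ be $\e$-admissible solutions of~\eqref{eq:stream}, with $\nabla s_\e$ bounded in $\Ld^2(\R^2)$ and $w_\e\cvfs w$ in $\Ld^\infty(\R^2)$. Then $\nabla s_\e\cvf\nabla s$ in $\Ld^2(\R^2)$, where $\Div(\ab\nabla s)=w$, and
\begin{equation}\label{eq:corrector}
\nabla s_\e-\nabla\Phi_i(\tfrac\cdot\e)\,\partial_is\,\to\,0,\qquad\text{in $\Ld^2_\loc(\R^2)$}.
\end{equation}
\end{prop}

\begin{proof}
The limit equation determines $\nabla s\in\Ld^2(\R^2)^2$, so we are free to extract subsequences. Subtracting constants, we may assume that $s_\e\to s$ in $\Ld^2_\loc$ and that $\nabla s_\e$ has a two-scale limit $\nabla s+\nabla_yS$. This limit vanishes for $y\in\Ic$. It therefore differs from $\partial_js(x)\nabla\Phi_j(y)$ by the $y$-gradient of a periodic admissible function, and~\eqref{eq:cell} gives
\begin{equation}\label{eq:flux}
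\nabla\Phi_i(\tfrac\cdot\e)\cdot\nabla s_\e\,\cvf\,\ab_{ij}\partial_js,\qquad\text{in $\Ld^2_\loc(\R^2)$}.
\end{equation}
Given $\zeta\in C^\infty_c(\R^2)$, set $X_\e:=\e\Phi(\frac\cdot\e)$ and $\zeta_\e:=\zeta(X_\e)$. The map $X_\e$ tends uniformly to the identity, and $\zeta_\e$ is $\e$-admissible with $\nabla\zeta_\e=(\partial_i\zeta)(X_\e)\nabla\Phi_i(\frac\cdot\e)$. Testing~\eqref{eq:stream} with $\zeta_\e$ and using~\eqref{eq:flux}, we obtain $\int\nabla\zeta\cdot\ab\nabla s=-\int\zeta w$, which is the limit equation. Testing with $\zeta_\e s_\e$ instead, we obtain
\begin{align*}
\int_{\R^2}\zeta_\e|\nabla s_\e|^2\,&=\,-\int_{\R^2}s_\e\,(\nabla\zeta_\e\cdot\nabla s_\e+\zeta_\e w_\e)\\
&\to\,-\int_{\R^2}s\,(\nabla\zeta\cdot\ab\nabla s+\zeta w)\,=\,\int_{\R^2}\zeta\,\nabla s\cdot\ab\nabla s\,=:\,E,
\end{align*}
and thus $\int\zeta|\nabla s_\e|^2\to E$. Now expand the square in $\int\zeta|\nabla s_\e-\nabla\Phi_i(\frac\cdot\e)\partial_is|^2$. By this convergence, by~\eqref{eq:flux}, and by periodic averaging, the three terms tend to $E$, $-2E$, and $E$, respectively. This proves~\eqref{eq:corrector}.
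\end{proof}

\subsection{Invariant densities of the cell flow}
The next lemma replaces both Section~4 of~\cite{DG} and the unique ergodicity criterion.

\begin{lem}\label{lem:key}
Let $\xi$ be irrational. If $W\in\Ld^2_\per$ satisfies $\Div(W\nabla^\bot\Phi_\xi)=0$ in $\R^2$, then $W$ is constant almost everywhere in $D$.
\end{lem}

\begin{proof}
Set $\psi:=\Phi_\xi$ and consider the measure $d\mu:=|\nabla\psi|^2dy$ on the torus. The function $\psi$ is harmonic and nonconstant in the connected open set $D$, so by analyticity
\begin{equation}\label{eq:ae}
\nabla\psi\ne0\qquad\text{almost everywhere in $D$.}
\end{equation}
Working with complex-valued periodic functions, we define
\[\Hc:=\big\{V\in\Ld^2(\mu):V\nabla\psi=\nabla k\text{ for some }k\in H^1_\per\big\}.\]
This is a closed subspace of $\Ld^2(\mu)$, because gradients of periodic functions form a closed subspace of $\Ld^2(Q)^2$. Any $k$ as in the definition is admissible, so~\eqref{eq:cell} gives $\int V\,d\mu=\int_Q\nabla k\cdot\nabla\psi=0$ for all $V\in\Hc$. We proceed in three steps.

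\step1 If $V\in\Ld^2(\mu)$ and $\curl(V\nabla\psi)=0$, then $V-c\in\Hc$, where $c$ is the $\mu$-average of~$V$.\\
Write $V\nabla\psi=\eta+\nabla k$ with $\eta$ a constant vector and $k\in H^1_\per$. Multiplying by $\nabla^\bot\psi$, which is divergence-free with mean $\xi^\bot$, and integrating over $Q$, we find $0=\eta\cdot\xi^\bot$. So $\eta=c\xi$ for some constant $c$, and $(V-c)\nabla\psi=\nabla(k-c\,\xi_i\varphi_i)$. Thus $V-c\in\Hc$, and in particular $c$ is the $\mu$-average of $V$.

\step2 A compact skew-adjoint operator.\\
For $V\in\Hc$, let $TV:=k$ be the periodic function determined by
\[\nabla k=V\nabla\psi,\qquad\int k\,d\mu=0.\]
Since $\curl(k\nabla\psi)=\nabla^\bot k\cdot\nabla\psi=0$, Step~1 shows that $T$ maps $\Hc$ into itself. Since $\|\nabla k\|_{\Ld^2(Q)}=\|V\|_{\Ld^2(\mu)}$ and $\mu$ has a bounded density, $T$ is compact by the Poincar\'e inequality and Rellich's theorem. It is injective: if $k=0$ in $\Ld^2(\mu)$, then $k=0$ in $D$ by~\eqref{eq:ae}, so $V\nabla\psi=0$. Finally, for $k=TV$ and $l=TU$, the product $k\bar l\in W^{1,1}_\per$ is admissible, and~\eqref{eq:cell} yields
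\[\int\big(V\,\overline{TU}+TV\,\overline U\big)\,d\mu\,=\,\int_Q\nabla(k\bar l)\cdot\nabla\psi\,=\,0.\]
Hence $T$ is skew-adjoint.

\step3 Conclusion.\\
Suppose that $\Hc\ne\{0\}$. By the spectral theorem, $T$ has a nonzero imaginary eigenvalue: there are $\sigma\in\R\setminus\{0\}$ and $V\in\Hc\setminus\{0\}$ with $V=\ii\sigma TV$. For $k=TV$ this reads
\[\nabla k=\ii\sigma k\nabla\psi,\qquad\text{that is,}\qquad\nabla(ke^{-\ii\sigma\psi})=0\quad\text{in $\R^2$}.\]
Therefore $k=Ce^{\ii\sigma\psi}$ with $C\ne0$. But $k$ is periodic and $\psi(\cdot+q)=\psi+\xi\cdot q$ for $q\in\Z^2$. This forces $\sigma\xi\in2\pi\Z^2$, contrary to the irrationality of $\xi$. So $\Hc=\{0\}$.

The assumption on $W$ means that $\curl(W\nabla\psi)=0$. By Step~1, $W$ is then constant $\mu$-almost everywhere, and we conclude by~\eqref{eq:ae}.
\end{proof}

\subsection{Conclusion}
It remains to pass to the limit in the vorticity equation.

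\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:vort}, for $\zeta\in C^\infty_c(\R^2)$, the functions $t\mapsto\int\zeta w_\e(t)$ are Lipschitz on bounded intervals, uniformly in $\e$. Hence~\eqref{eq:conv} implies $w_\e(t)\cvfs w(t)$ in $\Ld^\infty(\R^2)$ for almost every $t$. We apply Proposition~\ref{prop:ell} at almost every time and integrate in time by dominated convergence. This gives $u=\nabla^\bot s$ with $\Div(\ab\nabla s)=w$, which is the div-curl system in~\eqref{eq:hom} since $\mb u=(\ab\nabla s)^\bot$. It also gives
\[u_\e-\nabla^\bot\Phi_i(\tfrac\cdot\e)\,\partial_is\,\to\,0,\qquad\text{in $\Ld^2_\loc(\R_+\times\R^2)$}.\]
Let $W(t,x,y)$ be a two-scale limit of $w_\e$. It vanishes for $y\in\Ic$ and satisfies $\int_QW\,dy=w$. By the last display, $w_\e u_\e$ has the two-scale limit $W\nabla^\bot\Phi_\xi$, where $\xi:=\nabla s(t,x)$. We test~\eqref{eq:vort} with $\e\zeta(t,x)\Theta(\frac x\e)$, where $\zeta\in C^\infty_c(\R_+\times\R^2)$ and $\Theta$ runs through the Fourier basis, and then with $\zeta(t,x)$. In the limit we find
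\[\Div_y(W\nabla^\bot\Phi_\xi)=0\qquad\text{for almost all $t,x$},\]
and
\[\partial_tw+\Div(\Gamma)=g,\qquad w|_{t=0}=w^\circ,\qquad\text{where}\quad\Gamma:=\int_QW\nabla^\bot\Phi_\xi\,dy.\]
Where $u=\xi^\bot$ is irrational, so is $\xi$, and Lemma~\ref{lem:key} gives $W=\frac1{1-\lambda}w\mathds1_D$, whence
\[\Gamma\,=\,\tfrac1{1-\lambda}\,w\int_Q\nabla^\bot\Phi_\xi\,=\,\tfrac1{1-\lambda}\,wu.\]
Where $u=0$, both sides of this identity vanish. It thus holds almost everywhere outside $N(u)$, which proves Remark~\ref{rems:main}(a), and~\eqref{eq:hom} follows from~\eqref{eq:nondeg}.

As for uniqueness, set $x=\ab^{1/2}z$ and multiply $s,w,g$ by $(1-\lambda)^{-1}(\det\ab)^{-1/2}$. Then~\eqref{eq:hom} becomes the usual forced Euler system in vorticity form. By Yudovich's theorem~\cite{Yudovich,MB}, it has at most one solution with $u\in\Ld^\infty_\loc(\R_+;\Ld^2)$ and $w\in\Ld^\infty_\loc(\R_+;\Ld^1\cap\Ld^\infty)$.
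\end{proof}

\section{Homogenization of lakes}\label{sec:lake}
Theorem~\ref{th:lake} follows from the same proof with a weight. Now $D=\R^2$ and every function is admissible. We write $b(\frac\cdot\e)u_\e=\nabla^\bot s_\e$. Equation~\eqref{eq:vort} is unchanged, while the left-hand sides of~\eqref{eq:stream} and~\eqref{eq:cell} carry the weights $b^{-1}(\frac\cdot\e)$ and $b^{-1}$. The map $\Phi$ is Lipschitz by Schauder theory.

Inserting the weight in every scalar product of two oscillating gradients, the proof of Proposition~\ref{prop:ell} gives $\nabla s_\e\cvf\nabla s$ with $\Div(\ab\nabla s)=w$, as well as~\eqref{eq:corrector}, at almost every time. Since $\int_Qb^{-1}\nabla\Phi_\xi=\ab\xi$, we deduce that $u=(\ab\nabla s)^\bot$ and that $b(\frac\cdot\e)u_\e\cvfs\nabla^\bot s=\bb u$. This yields the div-curl system in~\eqref{eq:hom-lake}.

The three steps in the proof of Lemma~\ref{lem:key} apply with $d\mu:=b^{-1}|\nabla\psi|^2dy$ and with the weighted form of~\eqref{eq:cell}. Only~\eqref{eq:ae} needs another justification. Define $\psi^*$ by $\nabla\psi^*=b^{-1}\nabla^\bot\psi$. Then $\psi+\ii\psi^*$ is a nonconstant quasiregular map with Jacobian $b^{-1}|\nabla\psi|^2$, and the Jacobian of such a map is positive almost everywhere~\cite[Sections~3.7 and~5.5]{AIM}.

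If $W$ is a two-scale limit of $w_\e$, then that of $w_\e u_\e$ is $b^{-1}W\nabla^\bot\Phi_\xi$ with $\xi=\nabla s(t,x)$, and it is divergence-free in $y$ as before. Where $\xi^\bot=\bb u$ is irrational, the lemma shows that $b^{-1}W$ does not depend on $y$, and thus equals $w/b_0$. The limit flux is therefore $\frac1{b_0}w\bb u$ almost everywhere outside $N(\bb u)$, which proves~\eqref{eq:hom-lake}. Uniqueness follows as above, with $b_0$ in place of $1-\lambda$.\qed

\section{Failure of homogenization on resonant sets}\label{sec:counter}
We now prove Proposition~\ref{prop:counter}. When the mean flow is horizontal, every $1$-periodic function of $\Phi_2$ is an invariant density, and such a density can have zero mass but nonzero flux. We add one to the vorticity along a Cantor set of horizontal segments.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let the inclusions be the disks of radius $\frac14$ centered on $\Z^2$, so that $\Phi$ is smooth in $\overline D$. Item~(i) takes four steps, and item~(ii) is deduced in a fifth.

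\step1 There is a smooth $1$-periodic function $F$ such that
\begin{equation}\label{eq:F}
\int_{Q\cap D}F(\Phi_2)=0,\qquad\int_QF(\Phi_2)\nabla\Phi_2=(0,1).
\end{equation}
On the circle $|y|=\frac14$, the function $\Phi_2$ equals a constant $c_0$, and $\partial_\nu\Phi_2$ has mean zero and so vanishes at some angle $\theta_0$. At the point with polar coordinates $(\frac14+d,\theta_0+\theta)$, where $0<d<\theta<\frac14$, we thus have $|\Phi_2-c_0|\le Cd\theta$. For small $\delta$, the points with $d\theta<\delta$ fill an area of order $\delta\log\frac1\delta$, and $\Phi_2$ sends them into an interval of length $2C\delta$. Hence the image of the Lebesgue measure on $Q\cap D$ under $\Phi_2$ mod $1$ is not a multiple of the Lebesgue measure on $\R/\Z$. We can therefore choose $F$ with $\int_{Q\cap D}F(\Phi_2)=0$ and $\int_0^1F=1$. As $F-1$ has a periodic primitive, $(F(\Phi_2)-1)\nabla\Phi_2$ is the gradient of a periodic function, and~\eqref{eq:F} follows.

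\step2 The macroscopic flow.\\
Let $K\subset[0,1]$ be compact, with positive measure and empty interior. Choose nonnegative $h_j\in C^\infty_c(\R\setminus K)$ with $\|h_j\|_{C^j}\le2^{-j}$ such that $h:=\sum_{j\ge1}h_j$ is positive outside $K$. Let $s^*\in C^\infty_c(\R^2)$ be equal to $x_2$ on $[-3,3]^2$. For $\gamma\in\R$ and $m\ge1$, set
\[s:=s^*+\gamma\,h(x_2)e^{-|x|^4},\qquad s^m:=s^*+\gamma\sum_{j\le m}h_j(x_2)e^{-|x|^4},\]
so that $s^m\to s$ in the Schwartz class. For $q\in\Z^2\setminus\{0\}$ we have
\[q\cdot\nabla\big(h(x_2)e^{-|x|^4}\big)=\big(q_2h'(x_2)-4|x|^2(q\cdot x)h(x_2)\big)e^{-|x|^4}.\]
This vanishes identically on no ball, since the bracket is a nonconstant polynomial in $x_1$ whenever $x_2\notin K\cup\{0\}$. For each $q$ and each ball with rational center and radius, there is thus at most one $\gamma$ for which $q\cdot\nabla s\equiv0$ on that ball. We fix $\gamma$ outside this countable set. Then $u:=\nabla^\bot s$ is parallel to a fixed element of $\Z^2\setminus\{0\}$ on no nonempty open set. With $w:=\Div(\ab\nabla s)$, the pair $(w,u)$ satisfies~\eqref{eq:open}.

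Next, fix a nonzero $\alpha\in C^\infty_c(-1,1)$. Let $\beta^m\in C^\infty_c(\R;[0,1])$ be equal to $1$ on $K$, with support within distance $\frac1m$ of $K$ and disjoint from the supports of $h_1,\ldots,h_m$. Set $A^m(x):=\alpha(x_1)\beta^m(x_2)$. Then $A^m$ and $\partial_1A^m$ are bounded uniformly in $m$, and
\begin{equation}\label{eq:A}
s^m=x_2\quad\text{near $\supp A^m$},\qquad A^m\to A:=\alpha(x_1)\mathds1_K(x_2)\quad\text{in $\Ld^1(\R^2)$}.
\end{equation}

\step3 The microscopic flow.\\
Call a smooth function on $\e\overline D$ a \emph{stream function} if on each circle $\e\partial I_n$ it is constant and its normal derivative has mean zero. By the chain rule, a smooth function of finitely many stream functions is a stream function. Below, periodic functions and their derivatives are evaluated at $\frac x\e$, and $X:=\e\Phi(\frac x\e)$. We write $O(\e^p)$ for a quantity bounded by $C\e^p(1+|x|)^{-3}$ in $\e D$ for $\e\le1$, with a subscript when $C$ depends on a further parameter.

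Let $r$ be smooth and periodic on $\overline D$, with $\int_{Q\cap D}r=0$. The Lax--Milgram theorem on periodic admissible functions and elliptic regularity provide a periodic stream function $\kappa$ on $\overline D$ with $\triangle\kappa=r$. As $\int_Q\nabla\kappa\cdot\nabla\Phi_l=0$ by~\eqref{eq:cell}, there are likewise periodic stream functions $\kappa_l$ with $\triangle\kappa_l=-2\nabla\kappa\cdot\nabla\Phi_l$. For a Schwartz function $c$, consider the following stream function on $\e\overline D$,
\[Z[r,c]:=\e^2\kappa\,c(X)+\e^3\kappa_l\,(\partial_lc)(X).\]
Since $X$ is harmonic, and since the choice of $\kappa_l$ cancels the terms of order $\e$ in the Laplacian, we have
\begin{gather*}
\nabla Z[r,c]=\e\,c(X)\nabla\kappa+O_c(\e^2),\\
\triangle Z[r,c]=r\,c(X)+R,\qquad|R|+\e|\nabla R|=O_c(\e^2).
\end{gather*}
Both $r_{ij}:=\frac1{1-\lambda}\ab_{ij}-\nabla\Phi_i\cdot\nabla\Phi_j$ and $F(\Phi_2)$ have mean zero on $Q\cap D$. We may thus define, in $\e D$,
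\[s_\e:=s^m(X)+Z[r_{ij},\partial_{ij}s^m]+Z[F(\Phi_2),A^m],\qquad u_\e:=\nabla^\bot s_\e,\qquad w_\e:=\triangle s_\e.\]
As $s_\e$ is a stream function, $u_\e$ is tangent to the boundary and has no circulation. It is a steady solution of~\eqref{eq:euler} with $p_\e:=-\frac12|u_\e|^2$ and $f_\e:=w_\e u_\e^\bot\mathds1_{\e D}$. On the boundary we have $f_\e\cdot\tau=w_\e u_\e\cdot\nu=0$, so that in $\R^2$
\[g_\e:=\curl(f_\e)=\Div(w_\e u_\e\mathds1_{\e D})=(u_\e\cdot\nabla w_\e)\mathds1_{\e D}.\]
For $u_\e^\circ$ we take the rotated gradient of any Schwartz extension of $s_\e$.

\step4 Bounds and passage to the limit.\\
Setting $\omega^m:=\frac1{1-\lambda}\Div(\ab\nabla s^m)$, Step~3 gives
\begin{equation}\label{eq:exp}
\begin{aligned}
u_\e&=(\partial_is^m)(X)\nabla^\bot\Phi_i+O_m(\e),\\
w_\e&=\omega^m(X)+F(\Phi_2)A^m(X)+R_\e,\qquad|R_\e|+|\nabla R_\e|=O_m(\e).
\end{aligned}
\end{equation}
Differentiating the second line, we find
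\begin{align*}
u_\e\cdot\nabla w_\e={}&u_\e\cdot\nabla\big(\omega^m(X)+R_\e\big)+(u_\e\cdot\nabla\Phi_1)F(\Phi_2)(\partial_1A^m)(X)\\
&+(u_\e\cdot\nabla\Phi_2)\Big(\tfrac1\e F'(\Phi_2)A^m(X)+F(\Phi_2)(\partial_2A^m)(X)\Big).
\end{align*}
The last term vanishes unless $X\in\supp A^m$. At such points, \eqref{eq:A} yields
\[u_\e=\nabla^\bot\Phi_2+\e A^m(X)\nabla^\bot\kappa+O_m(\e^2),\qquad\text{where }\triangle\kappa=F(\Phi_2),\]
so that $u_\e\cdot\nabla\Phi_2=O(\e)+O_m(\e^2)$. Altogether, each of $u_\e,w_\e,f_\e,g_\e$ is $O(1)+O_m(\e)$.

Note also that $A^m(X)=A^m(x)+O_m(\e)$. We now let $m=m(\e)\uparrow\infty$ so slowly that $C_m\e\to0$, where $C_m$ is the largest of the constants in the terms $O_m$. Then all the bounds required in~\eqref{eq:conv} hold. By~\eqref{eq:F}, \eqref{eq:A}, \eqref{eq:exp}, and periodic averaging,
\[u_\e\mathds1_{\e D}\cvf u,\qquad w_\e\mathds1_{\e D}\cvf w,\qquad w_\e u_\e\mathds1_{\e D}\cvf\tfrac1{1-\lambda}wu-(A,0).\]
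So $f_\e$ and $g_\e$ converge too, with $g=\frac1{1-\lambda}\Div(wu)-\partial_1A$. Consequently,
\[\partial_tw+\tfrac1{1-\lambda}\Div(wu)-g\,=\,\alpha'(x_1)\mathds1_K(x_2),\]
which is not zero since $|K|>0$. This proves~(i).

\step5 Proof of~(ii).\\
Repeat Steps~3 and~4 with $A^m=0$ and $s^m=s=e^{-x_1^2-2x_2^2}$. For $q\in\Z^2\setminus\{0\}$, the function $q\cdot\nabla s$ vanishes only on a line, so~\eqref{eq:nondeg} and~\eqref{eq:open} hold. The matrix $\ab$ is scalar by symmetry, and $\triangle s=(4x_1^2+16x_2^2-6)s$ is not constant on the level curves of $s$. Hence $g=\frac1{1-\lambda}\Div(wu)\not\equiv0$. Now remove from each disk the concentric closed disk of radius $\frac18$, and fill the cavity with fluid at rest. This gives solutions of~\eqref{eq:euler} for annular inclusions, with the same limits $w,u,g$. Since the volume fraction $\lambda$ has changed, the first equation in~\eqref{eq:hom} fails.
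\end{proof}

\begin{thebibliography}{99}

\bibitem{AN01} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.}, 158:155--171, 2001.

\bibitem{AN18} G.~Alessandrini and V.~Nesi. Locally invertible $\sigma$-harmonic mappings. \emph{Rend. Mat. Appl. (7)}, 39:195--203, 2018.

\bibitem{Allaire} G.~Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.}, 23:1482--1518, 1992.

\bibitem{AIM} K.~Astala, T.~Iwaniec, and G.~Martin. \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton University Press, 2009.

\bibitem{BLM} V.~Bonnaillie-No\"el, C.~Lacave, and N.~Masmoudi. Permeability through a perforated domain for the incompressible 2D Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:159--182, 2015.

\bibitem{Briane} M.~Briane. Homogenization of linear transport equations. A new approach. \emph{J. \'Ec. polytech. Math.}, 7:479--495, 2020.

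\bibitem{DG} M.~Duerinckx and A.~Gloria. Homogenization of the 2D Euler system: lakes and porous media. arXiv:2409.01474, 2024.

\bibitem{E} W.~E. Homogenization of linear and nonlinear transport equations. \emph{Comm. Pure Appl. Math.}, 45:301--326, 1992.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{HLW} M.~Hillairet, C.~Lacave, and D.~Wu. A homogenized limit for the 2D Euler equations in a perforated domain. \emph{Anal. PDE}, 15:1131--1167, 2022.

\bibitem{HX} T.~Y. Hou and X.~Xin. Homogenization of linear transport equations with oscillatory vector fields. \emph{SIAM J. Appl. Math.}, 52:34--45, 1992.

\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik. \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.

\bibitem{Kikuchi} K.~Kikuchi. Exterior problem for the two-dimensional Euler equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 30:63--92, 1983.

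\bibitem{Kozlov} S.~M. Kozlov. The method of averaging and walks in inhomogeneous environments. \emph{Russian Math. Surveys}, 40(2):73--145, 1985.

\bibitem{LM16} C.~Lacave and N.~Masmoudi. Impermeability through a perforated domain for the incompressible two dimensional Euler equations. \emph{Arch. Ration. Mech. Anal.}, 221:1117--1160, 2016.

\bibitem{LOT} C.~D. Levermore, M.~Oliver, and E.~S. Titi. Global well-posedness for the lake equations. \emph{Phys. D}, 98:492--509, 1996.

\bibitem{LM05} P.-L. Lions and N.~Masmoudi. Homogenization of the Euler system in a 2D porous medium. \emph{J. Math. Pures Appl.}, 84:1--20, 2005.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi. \emph{Vorticity and incompressible flow}. Cambridge University Press, 2002.

\bibitem{MP} A.~Mikeli\'c and L.~Paoli. Homogenization of the inviscid incompressible fluid flow through a 2D porous medium. \emph{Proc. Amer. Math. Soc.}, 127:2019--2028, 1999.

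\bibitem{Nguetseng} G.~Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.}, 20:608--623, 1989.

\bibitem{Tassa} T.~Tassa. Homogenization of two-dimensional linear flows with integral invariance. \emph{SIAM J. Appl. Math.}, 57:1390--1405, 1997.

\bibitem{Yudovich} V.~I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}

\end{document}
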